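\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\pd}{\partial_\delta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W_j}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\se}{\mathsf e}
\newcommand{\sd}{\mathsf d}

\begin{document}

\begin{center}
\bf\Large
Uniform Estimates and the Boundary Layer Approximation\\
for a Falling Film in the Shkadov Regime
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the two-dimensional free boundary Navier--Stokes equations for a film on an inclined plane in Shkadov's scaling. The Reynolds number is then of order $\delta^{-1}$, where $\delta$ is the aspect ratio, and inertia, viscosity, gravity, and surface tension all survive as $\delta\to0$. For arbitrarily large data that are analytic in the streamwise direction, we prove that the solution exists and is bounded on a time interval independent of $\delta$, and that it converges to the unique solution of the boundary layer equations of falling film theory. The Reynolds number may be any multiple of the critical one, and the wall may be vertical. The main obstacle is that capillary waves on a film of variable depth cause a loss of two derivatives in the usual analytic norms. We remove it by a norm that couples analyticity in space with Gevrey regularity in time.
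\end{abstract}

\section{Introduction}

A layer of viscous incompressible liquid runs down a plane inclined at an angle $\alpha\in(0,\pi)$. Let $\rho_*,\mu_*,\sigma_*,g_*$ be the density, the viscosity, the surface tension, and the acceleration of gravity. Let $h_*$ be the undisturbed thickness and $l_*$ the streamwise length scale. We put
\[
U_*=\frac{\rho_*g_*h_*^2\sin\alpha}{2\mu_*},\quad \delta=\frac{h_*}{l_*},\quad {\rm R}=\frac{\rho_*U_*h_*}{\mu_*},\quad {\rm W}=\frac{\sigma_*}{\rho_*g_*h_*^2},
\]
and measure $x,y,t,u,v,p$ in the units $l_*$, $h_*$, $l_*/U_*$, $U_*$, $\delta U_*$, $\mu_*U_*/(\delta h_*)$. In the liquid region $\{x\in\mathbb R,\ 0<y<h(t,x)\}$ the Navier--Stokes equations read
\begin{equation}\label{NS}
\begin{cases}
\kappa(u_t+uu_x+vu_y)+p_x=\delta^2u_{xx}+u_{yy}+2,\\
\kappa\delta^2(v_t+uv_x+vv_y)+p_y=\delta^2(\delta^2v_{xx}+v_{yy})-\zeta,\\
u_x+v_y=0,
\end{cases}
\end{equation}
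with the boundary conditions
\begin{equation}\label{BC}
\begin{cases}
\mathbf Tn=Sh_{xx}(1+\delta^2h_x^2)^{-3/2}n,\quad h_t+uh_x=v&\text{on }y=h,\\
u=v=0&\text{on }y=0.
\end{cases}
\end{equation}
Here $n=(-\delta h_x,1)^{\rm T}$ and
\[
\mathbf T=\begin{pmatrix}-p+2\delta^2u_x&\delta(u_y+\delta^2v_x)\\ \delta(u_y+\delta^2v_x)&-p+2\delta^2v_y\end{pmatrix},\qquad
\kappa=\delta{\rm R},\quad \zeta=2\delta\cot\alpha,\quad S=\frac{2\delta^3{\rm W}}{\sin\alpha}.
\]
The flat film $h=1$, $u=2y-y^2$ is unstable to long waves when ${\rm R}>{\rm R}_c=\frac54\cot\alpha$, that is, when $\kappa>\frac58\zeta$ (Benjamin \cite{Be}, Yih \cite{Yih}).

The \emph{Shkadov regime} \cite{Sh2} is the limit $\delta\to0$ with $\kappa>0$, $S>0$, and $\zeta$ fixed. It formally leads to the \emph{boundary layer equations}
\begin{equation}\label{BL}
\begin{cases}
\kappa(u_t+uu_x+vu_y)=u_{yy}+2-\zeta h_x+Sh_{xxx},\quad u_x+v_y=0&\text{in }0<y<h,\\
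u_y=0,\quad h_t+uh_x=v&\text{on }y=h,\\
u=v=0&\text{on }y=0.
\end{cases}
\end{equation}
This system is the basis of the theory of waves on films at moderate Reynolds numbers \cite{CDK,KRSV}. Shkadov's integral model \cite{Sh1} and the weighted residual models \cite{RM} are obtained by projecting it on a few velocity profiles. The Benney and Kuramoto--Sivashinsky equations are its further limits for weak inertia.

Ueno, Shiraishi, and Iguchi \cite{USI} proved estimates for \eqref{NS}--\eqref{BC} that are uniform in $\delta$, assuming that ${\rm R}$, $\alpha$, and the data are small. In their setting $\kappa$, $\zeta$, and $S$ are all $O(\delta)$. Ueno and Iguchi \cite{UI} deduced the validity of Burgers type approximations, and singled out the condition ${\rm R}\ll{\rm R}_c$ as a severe restriction. Bresch and Noble \cite{BN} justified a shallow water model for small Reynolds numbers and small data. A long wave limit with large variations of the thickness is treated in the recent preprint \cite{LW}, and traveling waves have been constructed in \cite{ST,AW}. Between two rigid walls, the analogue of the limit \eqref{BL} was justified for small analytic data by Paicu, Zhang, and Zhang \cite{PZZ} and for convex Gevrey data by G\'erard-Varet, Masmoudi, and Vicol \cite{GMV}. Without such assumptions, the hydrostatic equations are linearly ill-posed in Sobolev spaces \cite{Re}. We have found no result in the literature on the passage from \eqref{NS}--\eqref{BC} to \eqref{BL}, or on the solvability of \eqref{BL}.

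Our purpose is to prove both, locally in time, for all $\kappa,S>0$ and $\zeta\in\mathbb R$. The data are analytic in the streamwise direction and may have any size. No monotonicity or concavity of the velocity is assumed.

Let us explain heuristically why surface tension is a serious obstacle. The term $vu_y$ loses one derivative. One normally pays for it with a weight $e^{\rho(t)|k|}$ on the wave number $k$ and a decreasing radius $\rho(t)$. However, \eqref{BL} also carries capillary waves of frequency $(Sh/\kappa)^{1/2}k^2$. A packet of such waves keeps $h^{1/4}k$ constant, so on a film of variable depth its wave number changes by a fixed factor in a time of order $1/|k|$. Correspondingly, the commutator with the weight has size $k^2$. Neither the decrease of $\rho$ nor the viscous damping of these waves, both of size $|k|$, can absorb it. For $\delta>0$ the dispersion relation depends on $\delta kh$, and no single change of the variable $x$ removes the commutator.

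Our weight is based on the observation that the packet does keep its time frequency. Near the dispersion relation, the weight counts only time derivatives. Far from it, the capillary system is elliptic and the commutator can be estimated. During the initial layer $t\lesssim1/|k|$ there is no regularity in time, and we spend a fixed portion of the radius of analyticity instead.

Several ingredients are known. Conformal variables are classical for water waves, and were used for steady viscous films in \cite{AW}. The tangent angle as an unknown comes from \cite{HLS,AM}. Time derivatives are used in capillary energy estimates in \cite{RT,WX}. A radius of analyticity that decreases at a rate given by the solution is Chemin's device \cite{Ch}; see also \cite{PZZ}.

Section 2 contains the reformulation in conformal variables and the main theorems. In Section 3 we construct the weight and derive the energy inequality. Section 4 gives the elliptic estimate for the capillary pressure, and Section 5 treats the nonlinear terms. The theorems are proved in Section 6.

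\bigskip\noindent
{\bf Notation}. We write $\Omega=\mathbb R\times(0,1)$ with coordinates $(\xi,z)$, and denote by $\Gamma$ and $\Sigma$ the lines $z=1$ and $z=0$. The norms of $L^2(\Omega)$ and $L^2(\mathbb R)$ are $\|\cdot\|$ and $|\cdot|_0$, and the inner products are $(\cdot,\cdot)$ and $(\cdot,\cdot)_\Gamma$. Complex-valued functions are regarded as $\mathbb R^2$-valued. Thus inner products are real, and the Fourier transform $\hat f(k)$ in $\xi$ is taken componentwise. We put $\jk=1+|k|$ and $D_\xi=-i\partial_\xi$. The projection on $|k|\le a$ is $P_a$. The multiplier $\Pi$ is smooth, even, supported in $|k|\le1$, and equal to $1$ near $0$. Finally,
\[
\pd=\partial_z+i\delta\partial_\xi,\qquad \nabla_\delta^2=(\partial_z^2,\delta\partial_\xi\partial_z,\delta^2\partial_\xi^2).
\]

\section{Reformulation of the problem and main results}

Let $\psi$ be the stream function, so that $u=\psi_y$, $v=-\psi_x$, and $\psi=0$ on $y=0$. Test \eqref{NS} with $(\varphi_y,-\delta\varphi_x)$, where $\varphi=\varphi_y=0$ on $y=0$. With $\partial=\partial_y+i\delta\partial_x$, the equations and the stress condition are equivalent to
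\begin{equation}\label{weak0}
\operatorname{Re}\iint\bigl\{\kappa(\partial_t+u\partial_x+v\partial_y)\partial\psi\;\overline{\partial\varphi}+\partial^2\psi\,\overline{\partial^2\varphi}\bigr\}\,dxdy=\int(2-\zeta h_x+S\cK_x)\varphi(x,h)\,dx,
\end{equation}
where $\cK=h_{xx}(1+\delta^2h_x^2)^{-3/2}$. For $\delta=0$ this is the weak form of the momentum equation and the condition $u_y=0$ in \eqref{BL}.

We parametrize the liquid region by $(x,y)=(X,Y)(t,\xi,z)$, $(\xi,z)\in\Omega$, where $X+i\delta Y$ is holomorphic in $\xi+i\delta z$ and $Y=0$ on $\Sigma$. Write
\begin{equation}\label{map}
\partial_\xi(X+i\delta Y)=e^{\cL},\quad \partial_t(X+i\delta Y)=e^{\cL}B,\qquad \cL=\lambda+i\delta\theta,\quad B=b+i\delta g.
\end{equation}
The functions $\cL$ and $B$ are holomorphic, and real on $\Sigma$. Hence they are determined by the traces $\lambda_\Gamma$ and $g_\Gamma$:
\begin{equation}\label{ext}
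\hat\lambda=\frac{\cosh\delta kz}{\cosh\delta k}\hat\lambda_\Gamma,\quad
\hat\theta=\frac{i\sinh\delta kz}{\delta\cosh\delta k}\hat\lambda_\Gamma,\quad
\hat g=\frac{\sinh\delta kz}{\sinh\delta k}\hat g_\Gamma,\quad b_\xi=g_z,\quad b_z=-\delta^2g_\xi.
\end{equation}
The remaining freedom of translation in $\xi$ is fixed by $X(0,0,0)=0$ and $(\Pi b)(t,0,0)=0$. We omit the subscript $\Gamma$ in formulas that hold on $\Gamma$. For $\delta=0$ all formulas are understood as limits. In that case $X_\xi=e^\lambda=h$ and $Y=hz$.

In the new variables put $\psi=\bar\psi+\Psi$ with $\bar\psi=z^2-z^3/3$, and let $q=\Psi|_\Gamma$. The Jacobian is $e^{2\lambda}$, and $\cK=e^{-\lambda}\theta_\xi$ on $\Gamma$. The kinematic condition is
\begin{equation}\label{kin}
g=-e^{-2\lambda}q_\xi\quad\text{on }\Gamma.
\end{equation}
The compatibility condition for \eqref{map} is $\cL_t=B_\xi+B\cL_\xi$. It is equivalent to its real part on $\Gamma$,
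\begin{equation}\label{lam}
\lambda_t=b_\xi+b\lambda_\xi-\delta^2g\theta_\xi\quad\text{on }\Gamma.
\end{equation}
By \eqref{kin}, its imaginary part on $\Gamma$ is
\begin{equation}\label{the}
\theta_t=-\cQ+b\theta_\xi-g\lambda_\xi,\qquad \cQ:=e^{-2\lambda}q_{\xi\xi}.
\end{equation}

To transform \eqref{weak0}, note that $\partial=e^{-\cL}\pd$ and $\pd\cL=2i\delta\cL_\xi$. The Eulerian time derivative is $\partial_t-b\partial_\xi-g\partial_z$, and $u\partial_x+v\partial_y=e^{-2\lambda}(\psi_z\partial_\xi-\psi_\xi\partial_z)$. We also use $(\pd b)\psi_\xi+(\pd g)\psi_z=B_\xi\pd\psi$ and $(\bar\psi_{zz},\pd^2\varphi)=2\int_\Gamma\varphi$. The result is
\begin{equation}\label{weak}
\kappa(\pd\Psi_t,\pd\varphi)+(e^{-2\lambda}\pd^2\Psi,\pd^2\varphi)+S(\cK,\varphi_\xi)_\Gamma=(F_1,\pd\varphi)+(F_2,\pd^2\varphi)
\end{equation}
for all $\varphi\in H^2(\Omega)$ with $\varphi=\varphi_z=0$ on $\Sigma$, where
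\begin{align}
F_1={}&-\kappa\bigl\{(e^{-2\lambda}\psi_z-b)\pd\Psi_\xi-(e^{-2\lambda}\Psi_\xi+g)\pd\psi_z-B_\xi\pd\psi-e^{-2\lambda}\cL_\xi|\pd\psi|^2\bigr\}\label{F1}\\
&-2i\delta\overline{\cL_\xi}\,e^{-2\lambda}(\pd^2\psi-2i\delta\cL_\xi\pd\psi)+\bigl(2(X_\xi-1)-\zeta Y_\xi\bigr)\big|_\Gamma,\notag\\
F_2={}&(1-e^{-2\lambda})\bar\psi_{zz}+2i\delta e^{-2\lambda}\cL_\xi\pd\psi.\label{F2}
\end{align}
The mass term in \eqref{weak} has constant coefficients. This is our reason for using conformal variables.

A \emph{solution} is a pair $(\Psi,\lambda_\Gamma)$ satisfying \eqref{lam} and \eqref{weak}, with the other quantities defined by \eqref{ext} and \eqref{kin}. We require that $\pd\Psi$ and $\lambda_\Gamma$ be continuous in $t$ with values in $L^2$, and that $\Psi=\Psi_z=0$ on $\Sigma$ for almost every $t$. The initial data satisfy
\begin{equation}\label{data}
\Psi_0=0\ \text{ on }\Sigma,\qquad \|e^{\rho_0|D_\xi|}\Psi_{0z}\|+|e^{\rho_0|D_\xi|}\lambda_0|_0\le M_0.
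\end{equation}

\begin{thm}[Uniform estimate]\label{T1}
Let $\kappa,S,\rho_0,M_0>0$ and $\zeta\in\mathbb R$. There exist positive constants $\delta_0,T,\rho_1,C$ such that the following holds. For every $\delta\in[0,\delta_0]$ and all data satisfying \eqref{data}, there is a solution on $[0,T]$ with
\begin{equation}\label{unif}
\sup_{0\le t\le T}\bigl(\|e^{\rho_1|D_\xi|}\pd\Psi\|^2+|e^{\rho_1|D_\xi|}\lambda_\Gamma|_0^2\bigr)+\int_0^T\|e^{\rho_1|D_\xi|}\nabla_\delta^2\Psi\|^2dt\le C.
\end{equation}
It is unique among solutions for which the left-hand side is finite for some $\rho_1>0$. The surface is a graph $y=h(t,x)$ with $C^{-1}\le h\le C$. For $t>0$ the solution is smooth. It gives a classical solution of \eqref{NS}--\eqref{BC} if $\delta>0$, and of \eqref{BL} if $\delta=0$.
\end{thm}

\begin{thm}[Boundary layer approximation]\label{T2}
Fix data satisfying \eqref{data}, and let $(\Psi^\delta,\lambda^\delta)$ and $h^\delta$ be given by Theorem \ref{T1}. For every $\beta<2$ there is $T_\beta\in(0,T]$ such that, for every integer $l\ge0$,
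\[
\sup_{0\le t\le T_\beta}\bigl(\|\partial_\xi^l(\Psi^\delta-\Psi^0)_z\|+|\partial_\xi^l(\lambda^\delta_\Gamma-\lambda^0_\Gamma)|_0+\|h^\delta-h^0\|_{L^\infty(\mathbb R)}\bigr)\le C_{\beta,l}\,\delta^\beta .
\]
One can choose $T$ in Theorem \ref{T1} so that $T_1=T$.
\end{thm}

\noindent{\bf Remark 2.1.} For $\zeta>0$ we have ${\rm R}/{\rm R}_c=8\kappa/(5\zeta)$, which is arbitrary. The value $\zeta=0$ is the vertical wall, and $\zeta<0$ is a film on the underside of the plane. Reversed flow is allowed. The data need no compatibility condition other than $\Psi_0|_\Sigma=0$.

\medskip\noindent{\bf Remark 2.2.} Let $(h_0,\psi_0)$ be data for \eqref{BL} with $\inf h_0>0$, such that $\psi_0(x,h_0(x)z)-\bar\psi(z)$ and $h_0-1$ satisfy \eqref{data} in the variable $x$. The solution of $X_0'=h_0(X_0)$, $X_0(0)=0$ extends holomorphically to a thin strip, with derivative bounded above and away from zero. Composition with $X_0$ therefore gives data $\Psi_0$ and $\lambda_0=\log h_0\circ X_0$ that satisfy \eqref{data} for some $\rho_0$ and $M_0$. So all such data are covered. For $\delta>0$ the corresponding initial surface is $h_0+O(\delta^2)$.

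\medskip\noindent{\bf Remark 2.3.} The theorems are local in time, and the rate falls just short of the formal rate $\delta^2$. In view of \cite{Re} and of the instability of shear flows at large Reynolds numbers \cite{GGN}, we do not expect \eqref{data} to be replaceable by a Sobolev bound. We do not prove this here.

\section{Energy estimates}

In Sections 3--5 we fix $0<\delta\le1$ and put
\[
\nu(y)=\frac y{\sqrt{1+\delta y}},\quad \omega=\jk\nu(\jk),\quad \Lambda=\delta k\coth\delta k,\quad \varpi=(\omega+\delta^2\jk^2)^{1/2}.
\]
The function $\omega$ is the size of the frequency of capillary waves. The function $\nu$ is increasing, concave, and unbounded, and $\nu(0)=0$. With absolute constants,
\begin{equation}\label{symb}
\Lambda\simeq1+\delta\jk,\qquad \omega\simeq\jk^2\Lambda^{-1/2},\qquad \jk^{1/2}+\jk\Lambda^{-1/2}+\delta\jk\lesssim\varpi\lesssim\jk.
\end{equation}

\medskip\noindent{\bf The approximate system.} Let
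\begin{equation}\label{phik}
\varphi_k(z)=\frac{\sinh\delta kz}{\sinh\delta k}-\frac{\delta k}{\sinh\delta k}\,z(1-z)e^{-\jk z}.
\end{equation}
Then $\varphi_k(0)=\varphi_k'(0)=0$ and $\varphi_k(1)=1$. For an integer $\ell\ge2$, let $V_\ell$ be the space of real $\varphi\in L^2(\Omega)$ such that $\hat\varphi(k,\cdot)\in\operatorname{span}\{z^2,\dots,z^\ell,\varphi_k\}$ for $|k|\le\ell$, and $\hat\varphi=0$ for $|k|>\ell$. Put $\iota=(1+\delta\langle\ell\rangle)^{-1/2}$, so that
\begin{equation}\label{iota}
\iota\jk^2\le\omega\ \text{ for }|k|\le\ell,\qquad \iota\jk^2\ge\omega\ \text{ for }|k|\ge\ell.
\end{equation}
We look for $\Psi(t)\in V_\ell$ and $\lambda_\Gamma=P_{2\ell}\lambda_\Gamma$ such that, for all $\varphi\in V_\ell$,
\begin{gather}
\kappa(\pd(\Psi_t-\iota\Psi_{\xi\xi}),\pd\varphi)+(e^{-2\lambda}\pd^2\Psi,\pd^2\varphi)+S(\cK,\varphi_\xi)_\Gamma=(F_1,\pd\varphi)+(F_2,\pd^2\varphi),\label{A1}\\
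\lambda_t-\iota\lambda_{\xi\xi}=f_0:=P_{2\ell}(b_\xi+b\lambda_\xi-\delta^2g\theta_\xi)\quad\text{on }\Gamma.\label{A2}
\end{gather}
The initial values are $P_{2\ell}\lambda_0$ and the projection of $\Psi_0$ on $V_\ell$ that is orthogonal for $\|\pd\cdot\|$. Since $B_\xi+B\cL_\xi$ is holomorphic and real on $\Sigma$, equation \eqref{A2} implies
\begin{equation}\label{A3}
\theta_t-\iota\theta_{\xi\xi}+\cQ=f_1:=P_{2\ell}(b\theta_\xi-g\lambda_\xi)+(1-P_{2\ell})\cQ\quad\text{on }\Gamma.
\end{equation}
The system \eqref{A1}--\eqref{A2} is an ordinary differential equation in a Hilbert space. Its vector field is real analytic and bounded on bounded sets (for $b$, see \eqref{bflat} below). Hence it has a solution that is analytic in $t$ and exists as long as it stays bounded. Sections 3--5 concern this solution.

\medskip\noindent{\bf The weight.} We use parameters
\[
0<\rho\le\min\{1,\rho_0/4\},\quad N_0\ge2,\quad L\ge1/\rho,\quad 0<\varepsilon\le1,\quad A\ge\max\{1,12/\rho_0\},\quad\gamma\ge1,
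\]
and put $r_0=\varepsilon^2\rho/L$. Let $\mu(t)$ be an increasing function, specified below, with $\mu(0)=0$ and $\gamma\mu\le1$. For $(j,k)\in\mathbb N_0\times\mathbb R$, where $j$ counts time derivatives, define
\begin{gather}
n=\max\{j,|k|/A\},\qquad r=r(t,n)=\min\Bigl\{\varepsilon t,\frac{r_0}{\nu(1+n)}\Bigr\},\notag\\
W(j,k)=\frac{r^j}{j!}\exp\Bigl\{(3-\gamma\mu)n+\rho\int_0^{\jk}e^{-Lt\nu(y)}dy\Bigr\}.\label{W}
\end{gather}
Apart from the integral, which serves the initial layer, $W$ is independent of $k$ for $|k|\le Aj$. Define $K_t$ by $Lt\nu(K_t)=1$, and put
\[
J_t=\{j\ge1:\ 1+j<\varepsilon\rho K_t\},\qquad m_0^2=\rho L\int_0^{\jk}\nu(y)e^{-Lt\nu(y)}dy,\qquad m^2=m_0^2+\iota\jk^2.
\]

\begin{lem}\label{LW}
The following hold with absolute constants.
\begin{enumerate}
\item[\rm(a)] $\binom j{j'}W(j,k)\le W(j',k')W(j-j',k-k')$, and $W$ is nondecreasing in $|k|$.
\item[\rm(b)] $(j+1)W(j+1,k)\simeq r\,W(j,k)$.
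\item[\rm(c)] $|\partial_k\log W|\le3A^{-1}1_{|k|>Aj}+\rho e^{-Lt\nu(\jk)}$.
\item[\rm(d)] $\partial_t\log W=-\gamma\mu'n-m_0^2+R$, where $0\le R\le(j/t)1_{j\in J_t}$.
\item[\rm(e)] $m_0$ increases with $|k|$, and $m_0/\jk$ decreases and is at most $L^{1/2}$. Moreover,
\[
m_0^2\ge\tfrac12\rho L\,\omega\,e^{-Lt\nu(\jk)}.
\]
In particular, $\omega\lesssim m^2$ if $\jk\le K_t$ or $|k|\ge\ell$.
\item[\rm(f)] If $j\in J_t$ and $\jk>K_t$, then $j/t\lesssim\varepsilon m_0^2$.
\end{enumerate}
\end{lem}

\noindent{\it Proof}. Let $\Phi(j,n)=(3-\gamma\mu)n+j\log r(t,n)$. By concavity of $\nu$ we have $0\le-\partial_n\log r\le1/(1+n)$. Hence $1\le\partial_n\Phi\le3$ for $n\ge j$, which gives (c) and the monotonicity in (a). The function $n$ is subadditive in $(j,k)$, and $r$ decreases in $n$. Therefore
\[
\Phi(j_1+j_2,n)\le\Phi(j_1+j_2,n_1+n_2)\le\Phi(j_1,n_1)+\Phi(j_2,n_2).
\]
The integral in \eqref{W} is positive, increasing, and concave in $|k|$, so it is subadditive as well. This proves (a). When $j$ increases by one, $n$ increases by at most one, which gives (b).

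In (d), $R$ equals $j/t$ if $\varepsilon t<r_0/\nu(1+n)$ and vanishes otherwise. In the first case,
\[
\nu(1+j)<r_0/(\varepsilon t)=\varepsilon\rho\,\nu(K_t)\le\nu(\varepsilon\rho K_t).
\]
For (e), substitute $y=\jk y'$ and use that $\nu(y)/y$ decreases, together with $\int_0^K\nu\ge K\nu(K)/2$ and \eqref{iota}. The same inequality gives $m_0^2\ge\rho K_t/(2et)$ for $\jk>K_t$, which proves (f). $\square$

\medskip\noindent{\bf The norms.} For a function $f$ on $\Omega$ and $p\in\{2,\infty\}$, put
\[
[f]_p(j,k)=W(j,k)\,\|\partial_t^j\hat f(t,k,\cdot)\|_{L^p(0,1)}.
\]
For a function on $\Gamma$ we write $[f]=W|\partial_t^j\hat f|$. Let $N=N_0+j+|k|$. For a function $F$ on $\mathbb N_0\times\mathbb R$, put
\[
\|F\|_*=\|N^{16}F\|_{\ell^2L^2},\qquad |F|_\flat=\|N^{10}F\|_{\ell^1L^1}\lesssim\|N^{-4}F\|_*.
\]
We define
\begin{gather*}
\se=[\pd\Psi]_2+[\theta_\Gamma]+[\lambda_\Gamma],\qquad \sd=[\nabla_\delta^2\Psi]_2,\\
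E=\|\se\|_*^2,\qquad D=\|\sd\|_*^2,\qquad G=\|N^{1/2}\se\|_*^2,\qquad H=\|m\se\|_*^2.
\end{gather*}
These quantities are finite, even with further powers of $N$. Indeed, the solution is band-limited and analytic in $t$, while $r\le r_0/\nu(1+j)\to0$ as $j\to\infty$. We can therefore define $\mu$ by the differential equation
\[
\mu'=1+D^{1/2},\qquad\mu(0)=0,
\]
whose right-hand side is locally Lipschitz in $\mu$. We abbreviate $\cG=\mu'(1+G)$.

Until the end of Section 5 we work on a time interval on which
\begin{equation}\label{boot}
E\le M,\qquad\gamma\mu\le1,\qquad t\le1.
\end{equation}
The constants $c_0$ and $C_0$ depend only on $\kappa,S,\zeta,\rho_0,M_0$. The constant $C$ and the constants in $\lesssim$ may also depend on $\rho$, $N_0$, and $M$. None of them depends on $L,\varepsilon,A,\gamma,\delta,\ell$, or $t$, unless this is shown by a subscript.

Call a positive function $\sigma$ on $\mathbb N_0\times\mathbb R$ \emph{tempered of order $a$} if $\sigma(x)\lesssim\sigma(x')(1+|x-x'|)^a$ for all $x,x'$. The functions $N$, $m$, $\varpi$, $\Lambda$, and
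\[
\chi(j,k)=\bigl(1+(j-|k|/A)_+\bigr)^{-1}
\]
are tempered of order one, and $\omega$ is tempered of order two. Since $\chi N\lesssim\jk$, we have
\begin{equation}\label{chi}
\chi/\varpi\lesssim N^{-1/2}.
\end{equation}

\begin{lem}[Products]\label{LP}
We have $[f_1f_2]_p\lesssim[f_1]_\infty*[f_2]_p$. If $\sigma$ is tempered of order at most $10$, then for nonnegative $F$ and $F'$,
\[
\|\sigma(F*F')\|_*\lesssim\|\sigma F\|_*|F'|_\flat+|F|_\flat\|\sigma F'\|_*,\qquad |F*F'|_\flat\le|F|_\flat|F'|_\flat.
\]
If $f$ is entire and $f(0,0)=0$, then $\|\sigma[f(\lambda,\delta\theta)]_\infty\|_*\lesssim\|\sigma[\lambda_\Gamma]\|_*$.
\end{lem}

\noindent{\it Proof}. The first assertion is Leibniz' formula together with Lemma \ref{LW}(a). For the second, split the convolution according to which factor has the larger $N$, move $\sigma N^{16}$ to that factor, and use Young's inequality. The third follows from $N(x+x')\le N(x)N(x')$. The same argument for $i$ factors gives a constant $C^i$. Since $[\cL]_\infty\lesssim[\lambda_\Gamma]$ by \eqref{ext} and $|[\lambda_\Gamma]|_\flat\lesssim1$, we can sum the power series of $f$. $\square$

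\medskip
We call the factor with the largest $N$ the \emph{leading} factor. For each choice of the leading factor, we are free to choose which one factor is measured in $L^2_z$.

Formula \eqref{ext} and the conditions $\Psi=\Psi_z=0$ on $\Sigma$ give
\begin{equation}\label{elem}
\begin{gathered}
{}[\Psi]_\infty+[q]\lesssim\Lambda^{-1/2}\se,\qquad [\pd\Psi]_\infty\lesssim(\se\,\sd)^{1/2},\qquad \Lambda[\pd\Psi]_2\lesssim\sd,\\
[\delta\cL_\xi]_2\lesssim N^{1/2}\se,\qquad[\lambda_\Gamma]\lesssim(\delta+|k|^{-1})[\theta_\Gamma].
\end{gathered}
\end{equation}
We also use Korn's inequality, which holds with an absolute constant for $0<\delta\le1$ \cite[Lemma 3.1]{USI}:
\begin{equation}\label{korn}
\|\nabla_\delta^2\varphi\|\lesssim\|\pd^2\varphi\|\qquad\text{if }\varphi=\varphi_z=0\text{ on }\Sigma.
\end{equation}
The next proposition is proved in Section 5, using only what precedes it.

\begin{prop}\label{PN}
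We have
\begin{gather}
\|N^{-1/2}[F_1]_2\|_*\lesssim\mu'G^{1/2}+D^{1/2},\qquad \|\chi\varpi^{-1}[F_1]_2\|_*\lesssim\cG^{1/2}+D^{1/2},\label{N1}\\
\|[F_2]_2\|_*\lesssim\cG^{1/2},\qquad \|N^{-1/2}[f_1]\|_*+\|N^{-1/2}\Lambda^{-1/2}[f_0]\|_*\lesssim G^{1/2},\label{N2}\\
|[\partial_t\lambda_\Gamma]|_\flat\lesssim1,\qquad\|[\lambda_\Gamma-\lambda_\Gamma(0)]\|_*\lesssim\delta+t^{1/3}.\label{N3}
\end{gather}
\end{prop}

We assume from now on that $\delta$ and $t$ are so small that \eqref{N3} gives $\sup|\lambda|\le C_0$. Put $\cW=N^{16}W(j,D_\xi)\partial_t^j$ and
\[
\cE=\sum_{j\ge0}\bigl\{\kappa\|\pd\cW\Psi\|^2+S(e^\lambda\cW\theta,\cW\theta)_\Gamma+|P_1\cW\lambda_\Gamma|_0^2\bigr\}.
\]
By \eqref{elem}, $c_0E\le\cE\le C_0E$. The part of the capillary commutator that loses two derivatives will be measured by
\[
Y_\theta=\|\chi\omega\varpi^{-1}[\theta_\Gamma]\|_*,\qquad Y_q=\|\chi\varpi\Lambda^{1/2}[q]\|_*.
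\]

\begin{lem}\label{LC}
Let $C_j'=\cW\cK-e^{-\lambda}\cW\theta_\xi$ and $C_j''=\cW\cQ-e^{-2\lambda}\cW q_{\xi\xi}$ on $\Gamma$. Then
\[
\sum_j\bigl(|(C_j',\cW q_\xi)_\Gamma|+|(C_j'',e^\lambda\cW\theta)_\Gamma|\bigr)\lesssim L^{-1}H+A^{-1}Y_\theta Y_q+AG.
\]
\end{lem}

\noindent{\it Proof}. Both expressions have the form $\cW(af)-a\cW f$ with $a=e^{c\lambda}$. We may replace $a$ by $a-1$. Take the Fourier transform at $x=(j,k)$. Let $x'=(j',k')$ be the variable of $f$, and $x''=(j'',k'')=x-x'$ that of $a$.

The region $N(x'')>N(x')$ contributes at most $C(N^{16}[a-1])*[f]$. The corresponding part of the sum is $\lesssim G$, because $|[f]|_\flat$ is bounded even with a further factor $N$.

In the region $N(x'')\le N(x')$ we use the function
\[
\vartheta=\frac{m^2}{L\omega}+\frac{\chi^2}A+\frac A{\nu(\jk)},
\]
which is tempered of order two. If $j''\ge1$, then Lemma \ref{LW}(a),(b) give
\[
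\binom j{j''}W(j,k)\lesssim r\binom{j-1}{j''-1}W(j-1,k)\le r\,W(j''-1,k'')W(j',k'),
\]
and $r\le A/\nu(\jk)\le\vartheta(x)$. If $j''=0$, then the kernel contains the difference of the values of $N^{16}W(j,\cdot)$ at $k$ and $k'$. By Lemma \ref{LW}(c),(e) we have $|\partial_k\log(N^{16}W)|\lesssim\vartheta$. Hence this difference is at most $C\langle k''\rangle^3W(0,k'')\,(\vartheta N^{16}W)(x')$.

Thus this region contributes at most $C\,\mathsf a*(\vartheta N^{16}[f])$, where
\[
\mathsf a(j,k)=N^3\bigl([a-1](j,k)+[a_t](j-1,k)\bigr)
\]
and the second term is absent for $j=0$. By \eqref{N3}, $\|N^7\mathsf a\|_{\ell^1L^1}\lesssim1$. Each of the two pairings contains one factor $\theta$, one factor $q$, and two $\xi$-derivatives. By \eqref{symb},
\[
\jk^2\vartheta\simeq L^{-1}\,m\cdot m\Lambda^{1/2}+A^{-1}\,\chi\omega\varpi^{-1}\cdot\chi\varpi\Lambda^{1/2}+A\,\jk^{1/2}\cdot\jk^{1/2}\Lambda^{1/2}.
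\]
In each product we assign the first factor to $\theta$ and the second to $q$. These factors are tempered of order at most three, so multiplication by $e^\lambda$ is bounded in the corresponding weighted spaces. Young's inequality and $\Lambda^{1/2}[q]\lesssim\se$ complete the proof. $\square$

\medskip
The next lemma controls the growth of the weight in the initial layer.

\begin{lem}\label{LI}
$\displaystyle\sum_{j\in J_t}\frac jt\int N^{32}\se(j,k)^2dk\lesssim\varepsilon(D+H)+\cG$.
\end{lem}

\noindent{\it Proof}. The frequencies $\jk>K_t$ contribute at most $C\varepsilon H$ by Lemma \ref{LW}(f). Let $\jk\le K_t$. Then $\omega\lesssim m^2$, and Lemma \ref{LW}(b) gives
\[
(j/t)W(j,k)\lesssim\varepsilon W(j-1,k).
\]
Differentiate \eqref{A1} $j-1$ times in $t$ and test it with $1_{\jk\le K_t}(j/t)N^{32}W^2\partial_t^j\Psi$. Treat \eqref{A3} and, for $|k|\le1$, \eqref{A2} in the same way. The time derivatives produce the quantity to be estimated. After summation over $j$, the other terms are bounded by $C\varepsilon$ times
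\begin{align*}
&H+\bigl(\|[e^{-2\lambda}\pd^2\Psi]_2\|_*+\|[F_2]_2\|_*\bigr)D^{1/2}+\bigl(\|m\jk^{-1}[\cK]\|_*+\|m\omega^{-1}[\cQ]\|_*\bigr)H^{1/2}\\
&+\bigl(\|N^{-1/2}[F_1]_2\|_*+\|N^{-1/2}[f_1]\|_*+\|N^{-1/2}[P_1f_0]\|_*\bigr)G^{1/2}.
\end{align*}
For $\cK$ we used $|k|[q]\lesssim\omega\jk^{-1}\se\lesssim m^2\jk^{-1}\se$, and for $\cQ$ we used $1\lesssim m^2/\omega$. By Lemma \ref{LP}, the norms of $\cK$ and $\cQ$ are $\lesssim H^{1/2}$, and that of $e^{-2\lambda}\pd^2\Psi$ is $\lesssim D^{1/2}$. The other terms are covered by Proposition \ref{PN}. $\square$

\begin{prop}\label{PE}
For almost every $t$,
\begin{align*}
\frac{d\cE}{dt}+c_0\Bigl(D+H+\frac\gamma A\mu'G\Bigr)\le{}&\Bigl\{C_0\Bigl(\rho+\frac1{N_0}+\frac1A\Bigr)+C\Bigl(\delta+t^{1/3}+\varepsilon+\frac1L\Bigr)\Bigr\}(D+H)\\
&+\frac CAY_\theta Y_q+C_{L,\varepsilon,A}\,\cG+C\gamma\mu'.
\end{align*}
\end{prop}

\noindent{\it Proof}. Apply $\cW$ to \eqref{A1}, \eqref{A3}, and \eqref{A2}. Test the results with $\cW\Psi$, $Se^\lambda\cW\theta$, and $P_1\cW\lambda$, respectively, and sum over $j$. We go through the resulting terms.

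\emph{Capillary terms.} Their principal parts add up to
\[
S(e^{-\lambda}\cW\theta_\xi,\cW q_\xi)_\Gamma+S(e^{-\lambda}\cW q_{\xi\xi},\cW\theta)_\Gamma=S(e^{-\lambda}\lambda_\xi\cW q_\xi,\cW\theta)_\Gamma.
\]
The sum of these over $j$ is $O(G)$. The commutators are estimated in Lemma \ref{LC}.

\emph{Viscous term.} By Lemma \ref{LP} and \eqref{N3}, replacing $e^{-2\lambda}$ by $e^{-2\lambda(0)}$ costs at most $C(\delta+t^{1/3})D$. The new coefficient commutes with $\partial_t$. By Lemma \ref{LW}(a),(c), its commutator with $N^{16}W(j,D_\xi)$ has a kernel bounded by
\[
C_0(\rho+N_0^{-1}+A^{-1})\langle k''\rangle^{17}e^{\rho_0|k''|/2}\sup_z|(e^{-2\lambda(0)}-1)^\wedge(k'',z)|\;(N^{16}W)(j,k').
\]
By \eqref{data}, the commutator therefore contributes at most $C_0(\rho+N_0^{-1}+A^{-1})D$. The principal part is at least $c_0D$, by \eqref{korn} and the pointwise lower bound for $e^{-2\lambda(0)}$.

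\emph{Source terms.} By \eqref{N1} and \eqref{N2} they are $\lesssim\cG+\cG^{1/2}D^{1/2}\lesssim\varepsilon D+\varepsilon^{-1}\cG$. The time derivative of the factor $e^\lambda$ in $\cE$ is bounded by \eqref{N3}.

\emph{Time derivative of the weight.} We use Lemma \ref{LW}(d). The contribution of $R$ is bounded by Lemma \ref{LI}. For a real even symbol $\sigma$ with Lipschitz constant $l_\sigma$, the commutator of $\sigma(D_\xi)$ and $e^\lambda$ has norm $\lesssim l_\sigma$ in $L^2$. Hence
\[
(e^\lambda f,\sigma(D_\xi)^2f)_\Gamma\ge c_0|\sigma(D_\xi)f|_0^2-Cl_\sigma^2|f|_0^2.
\]
We apply this with $\sigma=m_0$, for which $l_\sigma\le L^{1/2}$, and with $\sigma=(1+n)^{1/2}$, for which $l_\sigma\le1$. Since $N\le N_0+2An$, we gain $c_0(\|m_0\se\|_*^2+\gamma A^{-1}\mu'G)$, up to an error $C(L+\gamma\mu')$. Finally, the terms with $\iota$ give the remaining part $c_0\iota\|\jk\se\|_*^2$ of $c_0H$, up to a bounded error. $\square$

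\section{Estimate for the capillary pressure}

The quantities $Y_\theta$ and $Y_q$ are concentrated where $j$ is small compared with $|k|$. After the initial layer, a time derivative costs much less than $\omega$ in this region. The capillary pressure $S\cK$ and the flux $q$ then satisfy an elliptic estimate.

\begin{prop}\label{PY}
There is a constant $A_0=A_0(L,\varepsilon)$ such that, for $A\ge A_0$,
\[
Y_\theta^2+Y_q^2\le C(D+H)+C_{L,\varepsilon}\,\cG.
\]
\end{prop}

\noindent{\it Proof}. Put $\sigma=\chi/\varpi$ and
\[
Z_\theta=\|\sigma\jk\Lambda^{-1/2}[\cK]\|_*,\qquad Z_q=\|\sigma[\cQ]\|_*.
\]
We have $\theta_\xi=e^\lambda\cK$, $q_{\xi\xi}=e^{2\lambda}\cQ$, $\sigma\jk\Lambda^{-1/2}\lesssim1$, and $\varpi\le\omega/\varpi+\delta\jk$. Hence Lemma \ref{LP}, \eqref{symb}, and \eqref{elem} give
\begin{equation}\label{YZ}
Y_\theta\lesssim Z_\theta+1,\qquad Y_q\lesssim Z_q+D^{1/2}+1.
\end{equation}
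Let $\varepsilon_1\in(0,1)$ be chosen below. Put $c_1=\varepsilon_1r_0$ and $A_0=2/c_1$, and let
\[
\mathcal Z=\{(j,k):\ \jk>K_t,\ |k|\le\ell,\ j+1\le c_1\jk\}.
\]

\emph{The complement of $\mathcal Z$.} If $j+1>c_1\jk$, then $1/\chi\ge c_1\jk/2$. Together with Lemma \ref{LW}(e), this shows that outside $\mathcal Z$,
\[
\sigma\omega\le\chi\omega^{1/2}\lesssim m_1:=m+c_1^{-1}.
\]
Since $m_1$ is tempered, Lemma \ref{LP} bounds the contribution of this set to $Z_\theta+Z_q$ by
\begin{equation}\label{out}
C\bigl(\|m_1\jk^{-1}[\cK]\|_*+\|m_1\omega^{-1}[\cQ]\|_*\bigr)\lesssim\|m_1\se\|_*\lesssim H^{1/2}+c_1^{-1}.
\end{equation}

\emph{The set $\mathcal Z$.} Here $1+n\le\jk$ and $1/t<L\nu(\jk)$. Since $r_0\le\varepsilon/L$, we get $1/r\le\nu(\jk)/r_0$, and so $(j+1)/r\le\varepsilon_1\omega$. By Lemma \ref{LW}(b), every function $f$ satisfies
\begin{equation}\label{slow}
[f_t](j,k)\lesssim\varepsilon_1\omega\,[f](j+1,k)\quad\text{on }\mathcal Z.
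\end{equation}
Also $\chi(j,k)\le2\chi(j+1,k)$, and $\sigma\iota k^2\le m$ on $\mathcal Z$ by \eqref{iota}. Equation \eqref{A3}, with \eqref{chi} and \eqref{N2}, now gives
\begin{equation}\label{Zq}
\|1_{\mathcal Z}\sigma[\cQ]\|_*\lesssim\varepsilon_1Y_\theta+H^{1/2}+G^{1/2}.
\end{equation}

To estimate $\cK$, we test \eqref{A1} at the frequency $k$ with the function $\varphi_k$ of \eqref{phik}. The first term of $\varphi_k$ is harmonic, and the second is concentrated in a layer of thickness $\jk^{-1}$. If $f(0)=f'(0)=0$, then $|f'(z)|\le z^{1/2}\|f''\|_{L^2}$ and $|f(z)|\le z^{3/2}\|f''\|_{L^2}$. Therefore
\[
\Bigl|\int_0^1(f'\varphi_k'+\delta^2k^2f\varphi_k)\,dz-\Lambda f(1)\Bigr|\lesssim\jk^{-3/2}\|f''\|_{L^2}.
\]
A direct computation also gives
\[
\|(\varphi_k',\delta k\varphi_k)\|_{L^2}\lesssim\Lambda^{1/2},\qquad \|(\varphi_k'',\delta k\varphi_k',\delta^2k^2\varphi_k)\|_{L^2}\lesssim\delta|k|\Lambda^{1/2}+\jk^{1/2}\lesssim\Lambda^{1/2}\varpi.
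\]
Differentiating \eqref{A1} in time, we obtain for all $j$ and $|k|\le\ell$
\begin{align*}
|k|[\cK]\lesssim{}&\Lambda[q_t-\iota q_{\xi\xi}]+\jk^{-3/2}[\partial_z^2(\Psi_t-\iota\Psi_{\xi\xi})]_2\\
&+\Lambda^{1/2}\varpi\bigl([e^{-2\lambda}\pd^2\Psi]_2+[F_2]_2\bigr)+\Lambda^{1/2}[F_1]_2.
\end{align*}
Multiply this by $1_{\mathcal Z}\sigma\Lambda^{-1/2}$ and take the norm. By \eqref{slow} and $\sigma\omega\le\chi\varpi$, the first term gives $C(\varepsilon_1Y_q+H^{1/2})$. The second gives $CD^{1/2}$, by \eqref{slow}, \eqref{iota}, and $\sigma\omega\lesssim\jk$. The last two give $C(D^{1/2}+\cG^{1/2})$ by \eqref{N1} and \eqref{N2}. To replace $|k|$ by $\jk$ on the left, we add $\|\sigma[\cK]\|_*\lesssim G^{1/2}$. Thus
\begin{equation}\label{Zt}
\|1_{\mathcal Z}\sigma\jk\Lambda^{-1/2}[\cK]\|_*\lesssim\varepsilon_1Y_q+D^{1/2}+H^{1/2}+\cG^{1/2}.
\end{equation}
Combining \eqref{YZ}, \eqref{out}, \eqref{Zq}, and \eqref{Zt}, we find
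\[
Y_\theta+Y_q\le C\varepsilon_1(Y_\theta+Y_q)+C(D^{1/2}+H^{1/2}+c_1^{-1}\cG^{1/2}).
\]
The left-hand side is finite, and $C$ does not depend on $\varepsilon_1$, $L$, $\varepsilon$, or $A$. We choose $\varepsilon_1$ so that $C\varepsilon_1\le1/2$. $\square$

\section{Estimate for nonlinear terms}

This section proves Proposition \ref{PN}. We begin with the velocity $B$ of the coordinate frame. By \eqref{kin}, \eqref{elem}, and Lemma \ref{LP},
\begin{equation}\label{g}
\|\sigma[g_\Gamma]\|_*\lesssim\|\sigma\jk\Lambda^{-1/2}\se\|_*
\end{equation}
for tempered $\sigma$. By \eqref{ext},
\begin{equation}\label{Bx}
[g]_\infty+[(1-\Pi)b]_\infty\lesssim[g_\Gamma],\qquad[B_\xi]_2\lesssim\Lambda^{1/2}[g_\Gamma],\qquad[B_\xi]_\infty\lesssim\Lambda[g_\Gamma].
\end{equation}
The function $\Pi b$ need not decay, so it requires a separate argument.

\begin{lem}\label{Lb}
Let $-4\le a\le0$, and let $f$ be one of $\pd\Psi_\xi$, $\partial_\xi\theta_\Gamma$, $\partial_\xi\lambda_\Gamma$. Then $\|N^a[bf]_2\|_*\lesssim\|N^{a+1}\se\|_*$, where $b$ is restricted to $\Gamma$ in the last two cases.
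\end{lem}

\noindent{\it Proof}. For $(1-\Pi)b$ this follows from \eqref{g}, \eqref{Bx}, and Lemma \ref{LP}. Our normalization gives
\[
\Pi b(\xi,z)=\int_0^\xi\Pi g_z(\xi',0)\,d\xi'-\delta^2\int_0^z\Pi g_\xi(\xi,z')\,dz'.
\]
The multiplier $\Pi\,\delta k/\sinh\delta k$ has a kernel that is bounded in $L^1$ uniformly in $\delta$. Writing $g_\Gamma=-q_\xi-(e^{-2\lambda}-1)q_\xi$, we obtain
\begin{equation}\label{bflat}
\sup|\Pi b|\lesssim|q|_0+|P_1g_\Gamma|_0+\|(e^{-2\lambda}-1)q_\xi\|_{L^1(\Gamma)}.
\end{equation}
The same holds for all time derivatives. Put $\mathsf b_j=W(j,0)\sup|\partial_t^j\Pi b|$. Apply Leibniz' formula and the Cauchy--Schwarz inequality to the last term of \eqref{bflat}, and split according to which factor carries more time derivatives. Since $W$ and $N$ are nondecreasing in $|k|$, this gives
\[
\|N(j,0)^{16+a}\mathsf b_j\|_{\ell^2}\lesssim\|N^{a+1}\se\|_*,\qquad\sum_j\mathsf b_j\lesssim1.
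\]
Now decompose $f$ into frequency blocks of unit length. Multiplication by $\partial_t^i\Pi b$ moves frequencies by at most one, and $N^{16+a}W$ varies by a bounded factor on neighboring blocks. On the $L^2$ norms of the blocks, multiplication by $\Pi b$ is therefore dominated by convolution in $j$ with $\mathsf b_j$ and summation over neighboring blocks. The splitting in the proof of Lemma \ref{LP} gives the bound
\[
C\|N^a[f]_2\|_*+C\|N^{a+1}\se\|_*\|N^{-4}[f]_2\|_*.
\]
Since $[f]_2\lesssim N\se$, the lemma follows. $\square$

\medskip\noindent{\it Proof of \eqref{N1}}. The functions $\bar\psi_z$ and $\bar\psi_{zz}$ are bounded and independent of $t$ and $\xi$, so they play no role. For the factors that are not leading, we use the following consequences of \eqref{boot}, \eqref{elem}, \eqref{g}, and \eqref{Bx}:
\[
|N[\pd\Psi]_\infty|_\flat\lesssim(\mu')^{1/2},\qquad|\sd|_\flat\lesssim\mu',\qquad |N[\pd\Psi]_2|_\flat+|[(\cL,\cL_\xi,\Psi_\xi,g,B_\xi)]_\infty|_\flat\lesssim1.
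\]
Let $\sigma$ be $N^{-1/2}$ or $\chi/\varpi$. We claim that the $\|\sigma[\,\cdot\,]_2\|_*$ norm of each term in \eqref{F1}, except $b\,\pd\Psi_\xi$, is bounded by a constant times
\begin{equation}\label{types}
(\mu')^{1/2}\|\sigma N\se\|_*+\mu'\|\sigma\varpi\se\|_*+\|\sigma\sd\|_*.
\end{equation}

(i) \emph{The terms $e^{-2\lambda}\psi_z\pd\Psi_\xi$ and $B_\xi\pd\psi$.} If a derivative of $\Psi$ or $B_\xi$ is leading, we measure it in $L^2_z$, which costs $\|\sigma N\se\|_*$. If $\lambda$ is leading, we measure $\pd\Psi_\xi$ in $L^2_z$. In all cases at most one first derivative of $\psi$ (possibly differentiated in $\xi$) is measured in $L^\infty_z$. This gives the first term of \eqref{types}.

(ii) \emph{The terms $e^{-2\lambda}\cL_\xi|\pd\psi|^2$ and $\delta^2e^{-2\lambda}|\cL_\xi|^2\pd\psi$.} We measure one factor $\pd\psi$ in $L^2_z$, the leading one if there is such a factor. Since $[\cL_\xi]_\infty\lesssim N\se$, we again obtain the first term of \eqref{types}.

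(iii) \emph{The terms $(e^{-2\lambda}\Psi_\xi+g)\pd\psi_z$ and $\delta\overline{\cL_\xi}e^{-2\lambda}\pd^2\psi$.} We always measure the second derivative of $\psi$ in $L^2_z$. If it is leading, we obtain the third term of \eqref{types}. Otherwise it costs $\mu'$, and the leading factor is one of $\lambda$, $\Psi_\xi$, $g$, $\delta\cL_\xi$, measured in $L^\infty_z$. By \eqref{symb}, \eqref{elem}, and \eqref{g}, each of these costs $\|\sigma\varpi\se\|_*$. This gives the second term of \eqref{types}.

(iv) \emph{The boundary term.} Since $X_\xi=e^\lambda\cos\delta\theta$ and $Y_\xi=e^\lambda\delta^{-1}\sin\delta\theta$, it is bounded by $C\|\sigma\se\|_*$.

This proves the claim. By Lemma \ref{Lb} and \eqref{chi}, the term $b\,\pd\Psi_\xi$ contributes at most $CG^{1/2}$ for both weights. For $\sigma=N^{-1/2}$, the quantity \eqref{types} is $\lesssim\mu'G^{1/2}+D^{1/2}$. For $\sigma=\chi/\varpi$, it is $\lesssim(\mu'G)^{1/2}+\mu'E^{1/2}+D^{1/2}$, and $\mu'E^{1/2}\lesssim1+D^{1/2}$. $\square$

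\medskip\noindent{\it Proof of \eqref{N2}}. In $F_2$, if $\delta\cL_\xi$ is leading, we measure it in $L^2_z$ and $\pd\psi$ in $L^\infty_z$. By \eqref{elem} this gives $(\mu'G)^{1/2}$. In the other cases we measure $\pd\psi$ in $L^2_z$ and obtain $CE^{1/2}$.

On $\Gamma$ we have $b_\xi=\Lambda(D_\xi)g$. Hence \eqref{g} and Lemmas \ref{LP} and \ref{Lb} give
\begin{equation}\label{f0}
\|N^a\Lambda^{-1/2}[f_0]\|_*+\|N^a[b\theta_\xi-g\lambda_\xi]\|_*\lesssim\|N^{a+1}\se\|_*\qquad(-4\le a\le0).
\end{equation}
It remains to consider $(1-P_{2\ell})\cQ=(1-P_{2\ell})((e^{-2\lambda}-1)q_{\xi\xi})$. The frequency of $q$ is at most $\ell$, so that of $e^{-2\lambda}-1$ is at least $\ell$. Therefore
\[
[(1-P_{2\ell})\cQ]\lesssim(|k|[e^{-2\lambda}-1])*(|k|[q]),
\]
and Lemma \ref{LP} applies. $\square$

\medskip\noindent{\it Proof of \eqref{N3}}. The first bound follows from \eqref{A2} and \eqref{f0} with $a=-7/2$. For the second, let $K\ge1$. By the last inequality in \eqref{elem} and by \eqref{data}, the frequencies $|k|\ge K$ contribute at most $C(\delta+K^{-1})$. For the other frequencies, \eqref{A2} and \eqref{f0} with $a=-1$ give
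\[
\|1_{|k|\le K}N^{-1}[\partial_t\lambda_\Gamma]\|_*\lesssim K.
\]
If $j\ge1$, then $[\lambda_\Gamma](j,k)\lesssim(t/j)[\partial_t\lambda_\Gamma](j-1,k)$ by Lemma \ref{LW}(b), and $N/j\lesssim K$. If $j=0$, we integrate $\partial_t\lambda_\Gamma$ in time and use that $W(0,k)$ decreases in $t$. In both cases the contribution is at most $CtK^2$. Now take $K=t^{-1/3}$. $\square$

\section{Proof of the main theorems}

\noindent{\bf Choice of the constants.} We choose them in the following order.
\begin{enumerate}
\item Take $\rho$ and $N_0$ so that $C_0(\rho+N_0^{-1})\le c_0/8$ in Proposition \ref{PE}. At $t=0$ only $j=0$ contributes to $\cE$, and $W(0,k)\le e^{1+\rho_0|k|/2}$. Thus $\cE(0)\le M_1$, where $M_1$ depends only on the data and on $N_0$. Put $M=2(M_1+1)/c_0$. This fixes the constants $C$.
\item Take $L$ and $\varepsilon$ so that $C(\varepsilon+L^{-1})\le c_0/8$.
\item Take $A\ge A_0(L,\varepsilon)$ so large that, by Proposition \ref{PY}, the terms with the factor $1/A$ in Proposition \ref{PE} are at most $\frac18c_0(D+H)+C_{L,\varepsilon}\cG$.
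\item Take $\gamma$ so large that $c_0\gamma A^{-1}\mu'G$ absorbs all multiples of $\mu'G$ on the right-hand side.
\item Take $\delta_0$ and $T$ so that $C(\delta_0+T^{1/3})\le c_0/8$ and the bound $\sup|\lambda|\le C_0$ holds.
\end{enumerate}
As long as \eqref{boot} holds and $t\le T$, we obtain
\[
\frac{d\cE}{dt}+\frac{c_0}2D\le C'(1+D^{1/2})\le\frac{c_0}4D+C'',
\]
with constants independent of $\delta$ and $\ell$. Decrease $T$ so that $C''T\le1$. Then $E\le M/2$ and $\int_0^tD\le2M$. Hence $\mu(t)\le t+(2Mt)^{1/2}$, and a further decrease of $T$ gives $\gamma\mu\le1/2$. By continuity, the approximate solution exists and satisfies \eqref{boot} on $[0,T]$.

Put $\rho_1=1/A$. From \eqref{W} we have $W(j,k)\ge c_jt^je^{\rho_1|k|}$. Therefore, for every $j\ge0$,
\begin{equation}\label{allj}
\sup_{t\le T}t^{2j}\bigl(\|e^{\rho_1|D_\xi|}\partial_t^j\pd\Psi\|^2+|e^{\rho_1|D_\xi|}\partial_t^j\lambda_\Gamma|_0^2\bigr)+\int_0^Tt^{2j}\|e^{\rho_1|D_\xi|}\partial_t^j\nabla_\delta^2\Psi\|^2dt\le C_j,
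\end{equation}
uniformly in $\delta\in(0,\delta_0]$ and $\ell$. From now on, constants may depend on all the parameters just fixed.

\medskip\noindent{\bf Existence.} Let $\ell\to\infty$. We keep $\delta$ fixed if the target value of $\delta$ is positive, and take $\delta=\ell^{-1/2}$ if it is zero. In both cases $\iota\to0$.

By \eqref{allj}, along a subsequence, $\Psi$, $\Psi_z$, $\lambda$, and all their derivatives in $t$ and $\xi$ converge locally uniformly for $t>0$. The second derivatives of $\Psi$ converge weakly in $L^2$. The functions $\theta$ and $g$ converge in the same sense as $\lambda$. So does $b$, by its normalization and \eqref{bflat}. The expressions in \eqref{A1} are linear in $\Psi_{zz}$ and are bounded in $L^2((0,T)\times\Omega)$. We can therefore pass to the limit in \eqref{A2}, and in \eqref{A1} for band-limited test functions that are polynomials in $z$ divisible by $z^2$. These test functions are dense.

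The limit satisfies \eqref{lam}, \eqref{weak}, and \eqref{allj}. The equations bound $\lambda_t$, and they bound $\Psi_t$ in $L^2$ in time with values in the dual of the dissipation space. This gives the continuity in time. It also shows that the initial data are attained, since their projections converge.

For $t>0$, equation \eqref{weak} expresses $\partial_z^2(e^{-2\lambda}\Psi_{zz})$ through terms with fewer $z$-derivatives of $\Psi$. All derivatives in $t$ and $\xi$ are controlled by \eqref{allj}, so the solution is smooth by induction.

Since $\cL_t=B_\xi+B\cL_\xi$, the relations \eqref{map} define $(X,Y)$. After decreasing $\delta_0$ we have $|\delta\theta|\le1$. Then $X_\xi=Y_z=e^\lambda\cos\delta\theta$ is bounded above and away from zero. A holomorphic function on a convex domain is injective if its derivative has positive real part. Hence $(X,Y)$ is a diffeomorphism of $\Omega$ onto the region below a graph $y=h(t,x)$ with $C^{-1}\le h\le C$. For $\delta=0$ this is immediate. Reversing the computations of Section 2 gives \eqref{weak0} and the kinematic condition. The pressure and the stress condition are then recovered in the usual way.

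\medskip
Uniqueness and convergence follow from one stability estimate.

\begin{lem}\label{LS}
Let $0\le\delta\le\delta_0$. Let $(\Psi_i,\lambda_i)$, $i=1,2$, satisfy \eqref{unif} and have the same initial data. Suppose that the first pair is a solution. Suppose that the second satisfies \eqref{weak} and \eqref{lam} up to errors $R(\varphi)$ and $R_0$, where
\[
|R(\varphi)|\le\varrho_1(t)\|\pd\varphi\|+\varrho_2(t)\|\nabla_\delta^2\varphi\|,\qquad \|R_0\|_{H^1(\mathbb R)}\le\varrho_1(t).
\]
Denote differences by a tilde, and put
\[
\tilde\cE=\kappa\|\pd\tilde\Psi\|^2+S(e^{\lambda_1}\tilde\theta,\tilde\theta)_\Gamma+|P_1\tilde\lambda_\Gamma|_0^2.
\]
Then, for every $K\ge1$,
\[
\tilde\cE(t)\le Ce^{CK\sqrt t}\bigl(e^{-\rho_1K}+\|\varrho_1\|_{L^1(0,T)}^2+\|\varrho_2\|_{L^2(0,T)}^2\bigr).
\]
\end{lem}

\noindent{\it Proof}. Put $\eta(t)=1+\sum_i\|e^{\rho_1|D_\xi|}\nabla_\delta^2\Psi_i\|$, which is bounded in $L^2(0,T)$. Let $\tilde G$ be the energy of the difference with one half of a $\xi$-derivative added, and let $\tilde D=\|\nabla_\delta^2\tilde\Psi\|^2$. We subtract the equations and test as in Proposition \ref{PE}, with $\cW$ replaced by the identity. There are now no commutators. We take the principal coefficients from $\lambda_1$. The principal capillary terms cancel up to $C\tilde G$, and the principal viscous term is at least $c\tilde D$.

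Every other term is a product of one difference and of factors that are smooth in $\xi$ by \eqref{unif}. We estimate it as in Section 5, with the difference always in the role of the leading factor. This is allowed, since by Young's inequality
\[
\|\sigma(F*F')\|_{L^2}\lesssim\|\sigma F\|_{L^2}\|\jk^{10}F'\|_{L^1}
\]
for tempered $\sigma$. We also have $\sup|\Pi\tilde b|\lesssim\tilde\cE^{1/2}$. To see this, use \eqref{bflat} after writing
\[
(e^{-2\lambda_1}-1)\tilde q_\xi=\partial_\xi((e^{-2\lambda_1}-1)\tilde q)-\tilde q\,\partial_\xi e^{-2\lambda_1}.
\]
The sources thus contribute at most $C(\eta\tilde G+(\eta\tilde G\tilde D)^{1/2})$. The differences of the coefficients contribute at most $C\eta(\tilde\cE\tilde D)^{1/2}$ in the viscous term and $C\tilde G$ in the capillary terms. Absorbing $\tilde D$, we get
\[
\tilde\cE'\lesssim\eta\tilde G+\eta^2\tilde\cE+\varrho_1\tilde\cE^{1/2}+\varrho_2^2.
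\]
Splitting the frequencies at $K$ and using \eqref{unif} gives $\tilde G\lesssim K\tilde\cE+e^{-\rho_1K}$. Since $\int_0^t\eta\lesssim\sqrt t$, Gronwall's inequality completes the proof. $\square$

\medskip\noindent{\it End of the proof of Theorem \ref{T1}}. For two solutions with the same data, let $K\to\infty$ in Lemma \ref{LS}. This shows that they coincide while $C\sqrt t<\rho_1$. Repeating the argument finitely many times gives uniqueness on $[0,T]$. $\square$

\medskip\noindent{\it Proof of Theorem \ref{T2}}. We insert $(\Psi^0,\lambda^0_\Gamma)$ into the equations with parameter $\delta$ and estimate the errors. Let $\eta(t)=1+\|e^{\rho_1|D_\xi|}\Psi^0_{zz}\|$. In \eqref{weak}, move all $\xi$-derivatives from $\varphi$ to the other factors.

The change $\delta\mapsto-\delta$ acts as complex conjugation, so \eqref{weak} and \eqref{lam} are even in $\delta$. The multipliers in \eqref{ext} have two $\delta$-derivatives that are bounded by powers of $\jk$, and $b$ has two $\delta$-derivatives that are bounded in $L^\infty$. All terms are at most linear in $\Psi^0_{zz}$. Taylor's formula in $\delta$ therefore gives errors as in Lemma \ref{LS}, with
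\[
\varrho_1\lesssim\delta^2(\eta+\|\Psi^0_{t\xi\xi}\|),\qquad\varrho_2\lesssim\delta^2\eta.
\]

We claim that $\|\Psi^0_{t\xi\xi}\|$ is integrable in time. Given $f\in L^2(\Omega)$, solve $-\phi_{zz}=f$ with $\phi|_\Sigma=\phi_z|_\Gamma=0$. Put $c=\phi_z|_\Sigma$ and
\[
\varphi=\phi-c\sqrt t\,(1-e^{-z/\sqrt t}).
\]
Then $\varphi=\varphi_z=0$ on $\Sigma$, $\|\varphi_{zz}\|\lesssim t^{-1/4}\|f\|$, and
\[
(\Psi^0_{t\xi\xi},f)=(\Psi^0_{t\xi\xi z},\varphi_z)+(\Psi^0_{t\xi\xi z},ce^{-z/\sqrt t}).
\]
The first term is $\lesssim\eta\,t^{-1/4}\|f\|$, by \eqref{weak} with $\delta=0$ differentiated twice in $\xi$. The second is $\lesssim t^{-3/4}\|f\|$, by \eqref{allj} with $j=1$. This proves the claim.

Lemma \ref{LS} with $K=4\rho_1^{-1}|\log\delta|$ now gives, for small $\delta$,
\[
\tilde\cE(t)^{1/2}\le C\delta^{2-C\sqrt t}.
\]
By splitting the frequencies and using \eqref{unif}, each $\xi$-derivative costs only a factor $|\log\delta|$. This proves the estimates for $\Psi$ and $\lambda$, with $T_\beta$ chosen so that $C\sqrt{T_\beta}<2-\beta$.

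It remains to compare the surfaces. The estimates just proved, together with \eqref{ext} and \eqref{bflat}, show that on $\Gamma$ the functions
\[
Y=\int_0^1e^\lambda\cos\delta\theta\,dz,\qquad X_t=e^\lambda(b\cos\delta\theta-\delta g\sin\delta\theta)
\]
differ from their values for $\delta=0$ by $O(\delta^\beta)$, uniformly in $\xi$. At $t=0$ we have on $\Gamma$
\[
X^\delta-X^0=\int_0^\xi e^{\lambda_0}(\cos\delta\theta^\delta-1)\,d\xi'+O(\delta^2)=O(\delta^2),
\]
because $\theta^\delta$ is bounded in $L^2(\Gamma)$. Finally, $h^\delta(t,X^\delta)=Y^\delta$ on $\Gamma$, and $h^0$ is Lipschitz in $x$. Hence $h^\delta-h^0=O(\delta^\beta)$ uniformly. Replacing $T$ by $T_1$ gives the last assertion. $\square$

\end{document}
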